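# A Short Proof of the Factor-Two Bound for Welfare-Maximizing Pooled Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner with a limited number of pooled tests can raise expected welfare by placing some samples in several pools. Finster et al. proved that this raises optimal welfare by at most a factor of two. We give a short, self-contained proof of their theorem. It applies one rounding rule to an arbitrary allocation and computes the resulting clearance probabilities exactly, with no structural lemma about optimal allocations and no case distinction. A separate refinement lowers the constant from two to the golden ratio.

## 1 Introduction

Disjoint pools are easier for a laboratory to process, but they give each person only one chance of being cleared. A healthy individual who shares her pool with an infected one stays in isolation, whereas a second pool might have released her. A planner choosing between the two regimes needs to know how much these additional chances can be worth.

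Finster et al. (2022, Theorem 1) answer this question for populations that differ in both infection risk and utility. Whatever the budget and the pool-size bound, disjoint pools attain at least half of the optimal welfare. Their proof starts from an optimal allocation with as few nonempty tests as possible. An exchange argument shows that this allocation is *split-stable*: whenever a pool is cut in two, the probabilities that the two parts test negative sum to at least one. They then round the allocation, treating individuals who are tested once differently from those who are tested more often, and they sum the split-stability inequalities to control the second group.

This paper shows that a different choice of rounding probabilities makes the structural work unnecessary.

### 1.1 Contributions

First, we give a direct proof of the factor-two bound in full generality (Theorem 1). Each individual joins a pool with roughly the probability that this pool would be the first to clear her if she were healthy. A pool that is likely to be positive therefore attracts few members, and the starting allocation need not be optimal in any sense. The analysis consists of one identity and one inequality. It never refers to utilities, so it shows that every individual keeps at least half of her clearance probability under *every* starting allocation.

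Second, we use the same calculation to obtain sharper bounds. The ratio is at most $2-\rho^G$ when all health probabilities are at least $\rho$ and pools have size at most $G$ (Corollary 1). With one further step, it is at most $(1+\sqrt5)/2$ for all populations (Theorem 2). Thus the factor two is not tight, a question that Finster et al. leave open. The proof of Theorem 1 uses neither refinement.

### 1.2 A motivating example

The following allocation shows why the earlier rounding rule needs a structural lemma, and how ours avoids one.

**Example 1.** Individual $0$ is certainly healthy. The rest of the population consists of $B\ge2$ disjoint triples, whose members are each healthy with probability $\frac12$. Test $j$ contains individual $0$ and the $j$th triple. Each member of a triple is cleared with probability $\frac18$, and individual $0$ with probability $1-(\frac78)^B$.

The rule of Finster et al. keeps each member of a triple with probability $\frac12$ and sends individual $0$ to a uniformly random pool. She is then cleared with probability $(\frac34)^3=\frac{27}{64}$. For large $B$, this is less than half of what she had. Split-stability is what excludes such allocations from their argument.

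Our rule keeps each member of a triple with probability $\frac29$ and sends individual $0$ to pool $j$ with probability $\frac18(\frac78)^{j-1}$. Every individual then retains exactly a $(\frac89)^3\approx0.70$ fraction of her clearance probability.

### 1.3 Related work

Pooled testing originates with Dorfman (1943). The welfare model and the factor-two theorem are due to Finster et al. (2022), and theirs is the only earlier proof of the theorem that we know. We keep their plan of assigning individuals to pools independently and comparing clearance probabilities one individual at a time. They also decompose clearance according to the first negative test, inside their exchange argument. We use that decomposition to define the rounding itself.

In a closely related paper, Lock et al. (2026) prove that adaptive testing gains at most a factor of two over static overlapping testing. They bound welfare from above using first-clearance probabilities divided by health probabilities, which in the static case are our quantities $a_{ij}$. They also select pools using an independently drawn health profile, a device that we use for Theorem 2.

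On the methodological side, our construction is an instance of randomized rounding (Raghavan and Thompson, 1987). Lowering selection probabilities in order to balance guarantees is a standard technique known as attenuation; see, for example, Brubach et al. (2017). What we add is the particular assignment rule and the product inequality that analyzes it.

### 1.4 Organization

Section 2 fixes notation. Section 3 states the results and explains the ideas behind them, and Section 4 discusses what remains open. Appendix A gives complete proofs, with Theorem 1 proved in Appendix A.1.

## 2 Model

We use the model of Finster et al. A *population* $J$ consists of individuals $i\in[n]$ with utilities $u_i\ge0$. Independently of the others, individual $i$ is healthy with probability $q_i\in[0,1]$ and infected with probability $p_i=1-q_i$. For $S\subseteq[n]$, write $q_S=\prod_{i\in S}q_i$ and $p_S=\prod_{i\in S}p_i$. Empty products equal one.

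Given a budget $B$ and a pool-size bound $G$, an *allocation* is a list $T=(t_1,\dots,t_B)$ of possibly empty subsets of $[n]$, each of size at most $G$. These subsets are called *tests* or *pools*, and $T$ is *non-overlapping* if they are pairwise disjoint. A test is negative when all its members are healthy. An individual is *cleared* when some negative test contains her. Writing $P_i^T$ for the probability that $i$ is cleared, the *welfare* of $T$ is
$$
u(T)=\sum_{i\in[n]}u_iP_i^T .
$$

Let $\mathrm{OPT}^*(B,J)$ be the largest welfare of any allocation, and let $\mathrm{OPT}(B,J)$ be the largest welfare of a non-overlapping one. Random allocations are always drawn independently of the true health states.

## 3 Performance of non-overlapping testing

We measure the cost of requiring disjoint pools by the following ratio.

**Definition 1.** The *overlap welfare ratio* is $\mathcal G(B,J)=\mathrm{OPT}^*(B,J)/\mathrm{OPT}(B,J)$, where $0/0$ is read as $1$. Its worst case is $\mathcal G(B)=\sup_J\mathcal G(B,J)$.

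### 3.1 The universal factor-two bound

**Theorem 1.** [Proof in Appendix A.1] *For every allocation $T=(t_1,\dots,t_B)$, there is a random non-overlapping allocation $N=(N_1,\dots,N_B)$ with $N_j\subseteq t_j$ for all $j$ and*
$$
\mathbb E[P_i^N]\ge\tfrac12P_i^T\qquad\text{for all } i\in[n].
$$
*Consequently, $\mathcal G(B)\le2$ for every budget and every pool-size bound.*

**Proof idea.** Let $a_{ij}$ be the probability that test $j$ is the first to clear $i$, supposing that she is healthy. We place her in $N_j$ with probability $a_{ij}/(1+p_ia_{ij})$. The denominator is chosen so that the probability that she does not contaminate $N_j$ is also $1/(1+p_ia_{ij})$. She thus costs herself the same factor that she costs everyone else, and all members of $t_j$ lose exactly the factor $\prod_{k\in t_j}(1+p_ka_{kj})$. When this product is expanded, the term indexed by a nonempty set $S$ is at most the probability that $S$ is the set of infected members of $t_j$. These events are disjoint, so the product is at most two.

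### 3.2 Sharper bounds

The proof bounds the loss in pool $t_j$ by $2-q_{t_j}$. This gives a better guarantee when infections are rare.

**Corollary 1.** [Proof in Appendix A.2] *If $q_i\ge\rho\ge0$ for every individual, then $\mathcal G(B,J)\le2-\rho^G$.*

For $G=5$ and $\rho=0.9$, the corollary gives $1.41$, compared with $1.52$ from Theorem 2 of Finster et al. Their bound is the stronger one when $\rho$ is sufficiently close to one.

The loss in a pool approaches two only when one of its members is almost certainly infected. Treating high-risk individuals separately improves the universal constant.

**Theorem 2.** [Proof in Appendix A.3] *Let $\varphi=(1+\sqrt5)/2$. Theorem 1 holds with $1/\varphi$ in place of $\frac12$. In particular, $\mathcal G(B)\le\varphi<1.62$.*

**Proof idea.** We simulate the health of the individuals with $q_i<\varphi^{-2}$. A test containing exactly one simulated infection is made available to that individual alone. A test containing none is left to its lower-risk members. We round these remaining pools as before, and a more careful estimate bounds their loss by $\varphi$.

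## 4 Discussion

The factor-two bound holds for each individual in each allocation, and optimality plays no role in it. Our construction is an existence argument. Computing the $a_{ij}$ exactly would evaluate the welfare of $T$, which is #P-hard for $G\ge3$ (Finster et al., 2022).

The exact worst-case ratio remains open. The three-test example of Finster et al. and Theorem 2 place $\sup_B\mathcal G(B)$ between $\frac{19}{16}$ and $\varphi$ for $G\ge2$. We do not claim that $\varphi$ is tight.

# Appendix

## A Proofs for Section 3 (Performance of non-overlapping testing)

### A.1 Proof of Theorem 1

For $i\in t_j$, let $a_{ij}$ be the probability that $t_j$ is the first test containing $i$ in which everyone other than $i$ is healthy. For fixed $i$, these events are disjoint and independent of her own health. Hence, with sums taken over the tests containing $i$,
$$
a_{ij}\le q_{t_j\setminus\{i\}},\qquad \sum_j a_{ij}\le1,\qquad P_i^T=\sum_j q_ia_{ij}. \tag{1}
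$$

Independently of the others, let each individual $i$ join at most one pool, choosing $N_j$ with probability
$$
x_{ij}=\frac{a_{ij}}{1+p_ia_{ij}}\qquad(i\in t_j).
$$
These probabilities sum to at most one by (1). The sets $N_j\subseteq t_j$ are disjoint, so $N$ is a non-overlapping allocation.

The probability that $k\in t_j$ is not an infected member of $N_j$ is $1-p_kx_{kj}=1/(1+p_ka_{kj})$. By independence,
$$
\mathbb E[P_i^N]=\sum_j q_ix_{ij}\prod_{k\in t_j\setminus\{i\}}(1-p_kx_{kj})
=\sum_j\frac{q_ia_{ij}}{\prod_{k\in t_j}(1+p_ka_{kj})}. \tag{2}
$$

To bound the denominator, let $S\subseteq t_j$ be nonempty and pick $\ell\in S$. Then $\prod_{k\in S}a_{kj}\le a_{\ell j}\le q_{t_j\setminus\{\ell\}}\le q_{t_j\setminus S}$. Expanding the product therefore gives
$$
\prod_{k\in t_j}(1+p_ka_{kj})\le1+\sum_{\emptyset\ne S\subseteq t_j}p_S\,q_{t_j\setminus S}
=1+\Pr[t_j\text{ is positive}]\le2. \tag{3}
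$$

Together, (1)–(3) yield $\mathbb E[P_i^N]\ge\frac12P_i^T$. Multiplying by $u_i$ and summing over $i$ gives $\mathrm{OPT}(B,J)\ge\mathbb E[u(N)]\ge\frac12u(T)$ for every $T$, so $\mathcal G(B)\le2$. ∎

### A.2 Proof of Corollary 1

Each test is positive with probability at most $1-\rho^G$. By (3), every denominator in (2) is at most $2-\rho^G$, and we conclude as before. ∎

### A.3 Proof of Theorem 2

We use the identities $\varphi^{-1}+\varphi^{-2}=1$, $\;2-\varphi^{-2}=\varphi$, and $1+\varphi^{-3}=2/\varphi$. We first improve (3) for pools without high-risk members.

**Lemma 1.** *In the setting of Appendix A.1, suppose that $q_k\ge\varphi^{-2}$ for every $k\in t_j$. Then $\prod_{k\in t_j}(1+p_ka_{kj})\le\varphi$.*

*Proof.* Write $t=t_j$. If $q_t\ge\varphi^{-2}$, then (3) bounds the product by $2-q_t\le\varphi$.

Otherwise, choose an inclusion-minimal set $A\subseteq t$ with $q_A\le\varphi^{-1}$. Either $A$ is a singleton, or it splits into two proper subsets, each with health probability above $\varphi^{-1}$. In both cases, $\alpha=q_A$ lies in $[\varphi^{-2},\varphi^{-1}]$. It follows that $s=\alpha(1-\alpha)\ge\varphi^{-3}$.

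Put $\beta=q_{t\setminus A}$. Expanding as in (3), separately over $A$ and over $t\setminus A$, gives
$$
\prod_{k\in A}(1+p_ka_{kj})\le U:=1+(1-\alpha)\beta,
\qquad
\prod_{k\in t\setminus A}(1+p_ka_{kj})\le V:=1+\alpha(1-\beta).
$$
Since $\alpha U+(1-\alpha)V=1+s$, the inequality of arithmetic and geometric means gives $4sUV\le(1+s)^2$. The function $(1+s)^2/(4s)$ decreases on $(0,1]$, so
$$
UV\le\frac{(1+\varphi^{-3})^2}{4\varphi^{-3}}=\varphi. \qquad ∎
$$

*Proof of Theorem 2.* Let $H=\{k:q_k<\varphi^{-2}\}$. Draw $X\subseteq H$ by including each $k\in H$ with probability $p_k$, independently of all other choices and of the true health states. Define an allocation $T^X$ whose $j$th test is $t_j\setminus H$ if $t_j\cap X=\emptyset$, and is empty otherwise.

Round $T^X$ as in Appendix A.1 to obtain $N$. Then, for each $k\in H$ such that $t_j\cap X=\{k\}$ for some $j$, take the first such $j$ and set $N_j=\{k\}$. This pool was previously empty, and different individuals $k$ receive different pools. Thus $N$ remains non-overlapping, with $N_j\subseteq t_j$.

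Consider $i\notin H$. The set $X$ has the same distribution as the set of infected members of $H$, and both are independent of the health states outside $H$. Hence $\mathbb E[P_i^{T^X}]=P_i^T$. Applying (1), (2) and Lemma 1 to $T^X$ and averaging over $X$ gives $\mathbb E[P_i^N]\ge P_i^T/\varphi$.

Now consider $k\in H$. Let $E_k$ be the event that some test $t_j$ containing $k$ satisfies $(t_j\setminus\{k\})\cap X=\emptyset$. To be cleared under $T$, individual $k$ must be healthy and belong to a test in which all other members of $H$ are healthy. Thus $P_k^T\le q_k\Pr[E_k]$. She receives a singleton test in $N$ exactly when the independent events $E_k$ and $\{k\in X\}$ both occur. Therefore
$$
\mathbb E[P_k^N]=q_k\,p_k\Pr[E_k]\ge p_kP_k^T\ge P_k^T/\varphi,
$$
where the last step uses $p_k>1-\varphi^{-2}=\varphi^{-1}$.

Weighting these bounds by the utilities and summing gives $\mathrm{OPT}(B,J)\ge u(T)/\varphi$ for every $T$, so $\mathcal G(B)\le\varphi$. ∎
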